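\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\vr}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\al}{\boldsymbol{\alpha}}

\begin{document}
\title[Isometry groups of lattice renormings]{Isometry groups of lattice renormings of separable Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $G$ is a group of lattice isometries of a separable Banach lattice. We show that $G$ is the full group of lattice isometries of some equivalent lattice norm if and only if it contains every lattice automorphism which preserves the closed convex solid hull of each $G$-orbit. The new norm can then be taken arbitrarily close to the original one. As applications, we remove the assumption on orbits from a theorem of Oikhberg and Tursi on $C_0(X)$ spaces, and show that every Polish group is the group of lattice isometries of a lattice renorming of $C([0,1]^{\N})$.
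\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper we determine which groups of operators on a separable Banach lattice are the groups of lattice isometries of its renormings. Scalars are real, and isometries are linear and surjective. We write $\Isom(E)$ for the group of isometries of a Banach space $E$. If $E$ is a Banach lattice, $\ISO(E)$ is the subgroup of \emph{lattice isometries}, that is, of isometries preserving the lattice operations. Both groups carry the strong operator topology (SOT), in which they are Polish when $E$ is separable.

For Banach spaces, the subject goes back to Bellenot \cite{Be}, who renormed each separable space so that its only isometries are $\pm I$. Jarosz \cite{Jar} did the same for all spaces. Larger groups were treated by Ferenczi and Galego \cite{FG}, and by Ferenczi and Rosendal \cite{FR}. The latter paper gives necessary conditions for a group of operators to be the isometry group of an equivalent norm. It also gives sufficient conditions, which involve discrete orbits and an invariant locally uniformly rotund norm. Such norms, and even invariant strictly convex ones, need not exist \cite{AFGR,DD}.

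The lattice problem was taken up by Oikhberg and Tursi. In \cite{OTAM} they renormed separable AM-spaces so that the identity is the only lattice isometry. In \cite{OT} they considered $C_0(X)$, with $X$ locally compact Polish. Each $g\in\ISO(C_0(X))$ has the form $gf=f\circ\phi_g$ for a homeomorphism $\phi_g$ of $X$. A group $G\subset\ISO(C_0(X))$ is \emph{locally equicontinuous} if $\{\phi_g\}_{g\in G}$ is equicontinuous on compact sets, for a fixed compatible metric. By \cite[Theorem 1.2]{OT}, if $G$ is closed in $\ISO(C_0(X))$ and locally equicontinuous, and all its orbits in $X$ are nowhere dense, then $G$ is the group of lattice isometries of a lattice norm arbitrarily close to the $\sup$ norm. We know of no later improvement of this result.

Following \cite{FR,OT}, we say that a topological group is \emph{displayable} on a Banach lattice $E$ if it is topologically isomorphic to a subgroup of $\ISO(E)$ which equals $\ISO(E,\tri{\cdot})$ for some equivalent lattice norm $\tri{\cdot}$. For a subgroup $G$ of $\ISO(E)$ and $x\in E$, let $K_G(x)$ be the smallest closed, convex, solid set containing the orbit $Gx$. Let $\widehat G$ be the group of all lattice automorphisms $T$ of $E$ such that
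\[ T\big(K_G(x)\big)=K_G(x)\quad\text{for every }x\in E . \]
Here is our main result.

\begin{theorem}\label{t:main}
Suppose $E$ is a separable Banach lattice, and $G$ is any subgroup of $\ISO(E)$. For every $C>1$ there is a lattice norm $\tri{\cdot}$ on $E$ such that $\|\cdot\|\le\tri{\cdot}\le C\|\cdot\|$ and $\ISO(E,\tri{\cdot})=\widehat G$.

Moreover, $G$ is the group of lattice isometries of some equivalent lattice norm if and only if $G=\widehat G$.
\end{theorem}

In particular, this supplies the extension to AM-spaces requested in \cite[Question 7.1]{OT}, in the form of a necessary and sufficient condition. The condition can be verified in concrete cases.

\begin{theorem}\label{t:cases}
Let $G$ be a closed subgroup of $\ISO(E)$. Then $G=\widehat G$ in each of the following situations:
\begin{enumerate}
\item $E=C_0(X)$, with $X$ locally compact Polish, and $G$ is locally equicontinuous;
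\item the order of $E$ is given by a $1$-unconditional basis;
\item $E$ is any separable Banach lattice, and $G$ is compact.
\end{enumerate}
\end{theorem}

Part (1) yields \cite[Theorem 1.2]{OT} with no assumption on orbits. Thus $X$ may have isolated points, and the action may be transitive. Together with (2), this answers \cite[Question 7.2]{OT}. Part (3) extends \cite[Proposition 5.1]{OT}. For the trivial group, it extends the renorming of \cite{OTAM} to all separable Banach lattices.

Locally compact Polish groups are displayable on suitable $C_0(X)$ spaces by \cite[Corollary 5.4]{OT}, and \cite[Question 7.3]{OT} asks whether every Polish group is displayable on some separable lattice. One lattice works for all of them.

\begin{theorem}\label{t:polish}
Every Polish group is displayable on $C([0,1]^{\N})$.
\end{theorem}

The remaining hypotheses cannot be omitted. Theorem \ref{t:cases}(1) fails without equicontinuity, even if the orbits are nowhere dense (Example \ref{e:equi}). Theorem \ref{t:main} fails without separability, even for $C_0(X)$ spaces (Example \ref{e:nonsep}).

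Theorem \ref{t:main} will be deduced from a result on Banach spaces. It implies that, on a separable space, any intersection of isometry groups of equivalent norms is again such a group.

\begin{theorem}\label{t:intersection}
Suppose $E$ is a separable Banach space, $\mathcal P$ is a family of continuous seminorms on $E$, and $C>1$. Then there is a norm $\tri{\cdot}$ such that $\|\cdot\|\le\tri{\cdot}\le C\|\cdot\|$ and
\[ \Isom(E,\tri{\cdot})=\{T\in\Isom(E): p\circ T=p\text{ for all }p\in\mathcal P\}. \]
If $E$ is a Banach lattice and $\mathcal P$ consists of lattice seminorms, then $\tri{\cdot}$ can be taken to be a lattice norm.
\end{theorem}

The idea of planting singularities which isometries must respect is Bellenot's, and the idea of giving different orbits different numerical labels appears in \cite{FR,OT}. Our singularities lie along level sets of the functions $p/\|\cdot\|$. Each consists of a corner followed by a term of order $t^\alpha$, and its label is the exponent $\alpha$. We have no control over the singularities which the given seminorms already possess. However, a convex function of one variable has only finitely many corners of a given size on a bounded interval. Combined with separability, this shows that only countably many labels can be imitated, so randomly chosen labels work.

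Section \ref{s:basics} contains the facts on convex functions that we need. In Section \ref{s:family} we build a family of norms, and in Section \ref{s:isometries} we show that almost every member satisfies Theorem \ref{t:intersection}, and deduce Theorem \ref{t:main}. Theorems \ref{t:cases} and \ref{t:polish} are proved in Section \ref{s:applications}. Section \ref{s:bounded} treats bounded groups of isomorphisms and gives the two examples. For standard facts we refer to \cite{MN} (Banach lattices) and \cite{Kechris} (descriptive set theory).

\section{Convexity basics}\label{s:basics}

We first describe $\widehat G$ by seminorms. The argument is routine; compare the necessary conditions in \cite[Section 2]{FR}. For a Banach lattice $E$, a subgroup $G$ of $\ISO(E)$, and $\mu\in E^*_+$, put
\[ p_\mu(x)=\sup_{g\in G}\mu(g|x|). \]
This is a continuous $G$-invariant lattice seminorm.

\begin{lemma}\label{l:hull}
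For a lattice automorphism $T$ of $E$, the following are equivalent:
\begin{enumerate}
\item $T\in\widehat G$;
\item $p\circ T=p$ for every continuous $G$-invariant lattice seminorm $p$;
\item $p_\mu\circ T=p_\mu$ for every $\mu\in E_+^*$.
\end{enumerate}
In particular, $G\subset\widehat G\subset\ISO(E)$.
\end{lemma}

\begin{proof}
For $p$ as in (2), the set $\{y:p(y)\le p(x)\}$ is closed, convex and solid, and contains $Gx$. Hence it contains $K_G(x)$. So (1) gives $p(T^{\pm1}x)\le p(x)$ for all $x$, which is (2). Clearly (2) implies (3).

If $y\notin K_G(x)$, separate $y$ from $K_G(x)$ by some $\nu\in E^*$. As $K_G(x)$ is solid,
\[ p_{|\nu|}(y)\ge\nu(y)>\sup_{z\in K_G(x)}\nu(z)\ge\sup_{g\in G}|\nu|(g|x|)=p_{|\nu|}(x). \]
Thus $K_G(x)=\{y:p_\mu(y)\le p_\mu(x)\text{ for all }\mu\in E^*_+\}$, and (3) implies (1).
\end{proof}

From now until the end of the proof of Theorem \ref{t:intersection}, $E$ is a Banach space and $q$ stands for its norm. For a continuous seminorm $F$, vectors $y,w\in E$, and $t>0$, define
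\begin{align*}
F'(y;w)&=\lim_{s\downarrow0}\frac{F(y+sw)-F(y)}{s},\\
J_F(y,w)&=F'(y;w)+F'(y;-w),\\
R_F(y,w;t)&=F(y+tw)-F(y)-tF'(y;w).
\end{align*}
So $J_F(y,w)$ is the jump of the derivative of $s\mapsto F(y+sw)$ at $0$, and $R_F$ is a one-sided Taylor remainder. We call $F$ \emph{regular} at $(y,w)$ if $J_F(y,w)=0$ and $R_F(y,w;t)=O(t^2)$ as $t\downarrow0$. We use four elementary facts.

\begin{itemize}
\item[(F1)] $J_F$ and $R_F$ are nonnegative, and they are additive and positively homogeneous in $F$. By dominated convergence, additivity extends to series $\sum F_i$ with $F_i\le\kappa_iq$ and $\sum\kappa_i<\infty$. If $T$ is linear and $F\circ T=F$, then $J_F$ and $R_F$ take the same values at $(Ty,Tw)$ as at $(y,w)$.
\item[(F2)] For $\eta>0$, only finitely many $t\in[-1,1]$ satisfy $J_F(y+tw,w)\ge\eta$.
\item[(F3)] $F$ is regular at $(y+tw,w)$ for almost every $t\in\R$. Indeed, the right derivative of $t\mapsto F(y+tw)$ is monotone, hence differentiable almost everywhere.
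\item[(F4)] If $J_F(x,v)=0$, then $(y,w)\mapsto F'(y;w)$ is continuous at $(x,v)$ and at $(x,-v)$. Indeed, this function is an infimum of continuous difference quotients, hence upper semicontinuous, and $F'(y;w)\ge-F'(y;-w)$.
\end{itemize}

Next we define our building blocks. Fix a seminorm $p\le q$ and $c\in[0,1]$. The function $r=p/q:E\setminus\{0\}\to[0,1]$ is locally Lipschitz. For $\alpha\in(1,2)$, let
\[ \psi_\alpha(s)=4+s+(s-c)_++(s-c)_+^\alpha\qquad(0\le s\le1). \]
Put $P_\alpha(0)=0$ and $P_\alpha(z)=q(z)\psi_\alpha(r(z))$ for $z\ne0$. With $u=p-cq$, this reads
\begin{equation}\label{eq:block}
P_\alpha=p+4q+u_++q^{1-\alpha}u_+^\alpha .
\end{equation}

\begin{lemma}\label{l:block}
\begin{enumerate}
\item $P_\alpha$ is a norm, and $4q\le P_\alpha\le7q$. It is a lattice norm if $p$ and $q$ are lattice seminorms.
\item Suppose $y\neq0$, $r(y)\ne c$, and $w\in E$. There are $a,b\in[1,4]$, depending on $y$ and $\alpha$, such that
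\begin{align*}
J_{P_\alpha}(y,w)&=aJ_p(y,w)+bJ_q(y,w),\\
R_{P_\alpha}(y,w;t)&=aR_p(y,w;t)+bR_q(y,w;t)+O(t^2)\quad\text{as }t\downarrow0 .
\end{align*}
The $O(t^2)$ estimate is uniform in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_\alpha$ is convex, with values in $[4,7]$. Let $\sigma\mapsto a\sigma+b$ be its tangent at a point $s\in[0,1]\setminus\{c\}$. Then $1\le a\le2+\alpha\le4$, and $b\le\psi_\alpha(0)=4$. Also, $b=\psi_\alpha(s)-as\ge4+s-4s\ge1$. Since $\psi_\alpha$ is the supremum of these tangents, $P_\alpha$ is the supremum of the corresponding norms $ap+bq$. This proves (1).

For (2), take the tangent at $s=r(y)$. We have $0\le\psi_\alpha''(\sigma)\le2/|\sigma-c|$ for $\sigma\ne c$, and $r(y+tw)-s=O(|t|)$. By Taylor's formula,
\[ P_\alpha(y+tw)=ap(y+tw)+bq(y+tw)+O(t^2) \]
as $t\to0$, uniformly in $\alpha$. Both identities follow.
\end{proof}

Say that $(x,v)$ is a \emph{crossing} for $(p,c)$ if $x\ne0$, $r(x)=c$, the function $t\mapsto r(x+tv)$ has a positive derivative at $0$, and $p$ and $q$ are regular at $(x,v)$. The next lemma shows that $P_\alpha$ has a singularity of exact order $\alpha$ at a crossing, and one at least as strong on every nearby line.

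\begin{lemma}\label{l:crossing}
Let $(x,v)$ be a crossing for $(p,c)$.
\begin{enumerate}
\item $R_{P_\alpha}(x,v;t)=O(t^\alpha)$ for each $\alpha\in(1,2)$.
\item There is $\eta>0$ with the following property. If $(x_n,v_n)\to(x,v)$, then there are real numbers $t_n\to0$ such that, for all large $n$ and all $\alpha\in(1,2)$,
\[ J_{P_\alpha}(x_n+t_nv_n,v_n)\ge\eta,\qquad
\liminf_{t\downarrow0}t^{-\alpha}R_{P_\alpha}(x_n+t_nv_n,v_n;t)>0 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u'=p'-cq'$. Since $u=q\cdot(r-c)$, the function $t\mapsto u(x+tv)$ vanishes at $0$ and has a positive derivative there, say $2\eta$. By (F4), $(x,v)$ has a neighborhood $W$ such that $z\neq0$, $u'(z;w)\ge\eta$ and $u'(z;-w)\le-\eta$ for all $(z,w)\in W$.

Suppose $(z,w)\in W$ and $u(z)=0$. Then $u(z-tw)<0<u(z+tw)$ for small $t>0$. For such $t$, \eqref{eq:block} shows that $P_\alpha=p+4q$ at $z-tw$, and $P_\alpha=2p+(4-c)q+q^{1-\alpha}u^\alpha$ at $z+tw$. Consequently,
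\begin{align*}
J_{P_\alpha}(z,w)&=J_p(z,w)+4J_q(z,w)+u'(z;w)\ge\eta,\\
R_{P_\alpha}(z,w;t)&=2R_p(z,w;t)+(4-c)R_q(z,w;t)\\
&\qquad+q(z+tw)^{1-\alpha}u(z+tw)^\alpha .
\end{align*}
The last term is asymptotic to $q(z)^{1-\alpha}u'(z;w)^\alpha t^\alpha$. Taking $(z,w)=(x,v)$ gives (1).

For each small $\delta>0$ we have $u(x-\delta v)<0<u(x+\delta v)$. Hence $t\mapsto u(x_n+tv_n)$ has a zero in $(-\delta,\delta)$ once $n$ is large. Let $t_n$ be a zero of least modulus. Then $t_n\to0$, so eventually $(x_n+t_nv_n,v_n)\in W$. The two formulas above give (2).
\end{proof}

\section{Proof of Theorem \ref{t:intersection}: a family of norms}\label{s:family}

We begin with some reductions. The group $\Isom(E)$ is second countable, and each set $\{T\in\Isom(E):p\circ T\ne p\}$ is open. The union of these sets over $p\in\mathcal P$ is therefore the union of countably many of them, and we may assume that $\mathcal P$ is countable. By scaling, assume that $p\le q$ for all $p\in\mathcal P$. Multiples of $q$ can be discarded from $\mathcal P$. If nothing is left, we take $\tri{\cdot}=q$. Otherwise $\dim E\ge2$, so $E\setminus\{0\}$ is connected. In particular, no function $p/q$ with $p\in\mathcal P$ is locally constant on the whole of $E\setminus\{0\}$.

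Fix a countable base of $E\setminus\{0\}$ consisting of open balls. List as $(p_j,B_j)_{j\in\N}$ all pairs consisting of some $p\in\mathcal P$ and a basic ball on which $p/q$ is not constant. The same seminorm may occur many times. Put $r_j=p_j/q$.

\begin{lemma}\label{l:points}
There exist $x_j\in B_j$, $v_j\in E$ and $c_j\in[0,1]$ $(j\in\N)$ such that:
\begin{enumerate}
\item $(x_j,v_j)$ is a crossing for $(p_j,c_j)$;
\item every $p_i$ is regular at every $(x_j,v_j)$;
\item $r_i(x_j)\ne c_i$ whenever $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_j$ and $y_j+v_j$ in $B_j$ with $r_j(y_j)<r_j(y_j+v_j)$. Equip the segment $L_j=\{y_j+tv_j:0<t<1\}$ with Lebesgue measure. Let $D_j$ be the set of $x\in L_j$ such that $t\mapsto r_j(x+tv_j)$ has a positive derivative at $0$, and $q$ and all the $p_i$ are regular at $(x,v_j)$. Since $r_j$ is Lipschitz on $L_j$, (F3) shows that $D_j$ has positive measure. A point $x\in D_j$ is isolated in $L_j\cap\{r_j=r_j(x)\}$. Hence each level set of $r_j$ meets $D_j$ in a countable set.

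Let $Z_j$ be the set of all $c$ such that $L_m\cap\{r_j=c\}$ has positive measure for some $m$. This set is countable. Recursively choose $x_j\in D_j$, and put $c_j=r_j(x_j)$, subject to two requirements:
\[ c_j\notin Z_j\cup\{r_j(x_i):i<j\},\qquad r_i(x_j)\ne c_i\ \text{ for all }i<j . \]
The first excludes countably many points of $D_j$. The second excludes a null set, because $c_i\notin Z_i$ for $i<j$. So the choice is possible, and (1)--(3) hold.
\end{proof}

Let $P_{i,\alpha}$ be the norm \eqref{eq:block} built from $p_i$ and $c_i$. For $i\ne j$, set
\[ M_{ij}=\sup_{1<\alpha<2}\ \sup_{0<t\le1}t^{-2}R_{P_{i,\alpha}}(x_j,v_j;t). \]
This is finite. For small $t$, use Lemmas \ref{l:block}(2) and \ref{l:points}; for the other $t$, use the bound $R_{P_{i,\alpha}}(x_j,v_j;t)\le14tq(v_j)$. Choose $\vr_i>0$ so that $7\sum_i\vr_i\le C-1$, and $\vr_iM_{ij}\le2^{-i}$ whenever $j<i$. For $\al=(\alpha_i)\in(1,2)^{\N}$, define
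\begin{equation}\label{eq:norm}
N_{\al}=q+\sum_{i=1}^\infty\vr_iP_{i,\alpha_i}.
\end{equation}
Then $N_{\al}$ is a norm, and $q\le N_{\al}\le Cq$. It is a lattice norm if $q$ and the members of $\mathcal P$ are lattice seminorms. The map $(\al,z)\mapsto N_{\al}(z)$ is continuous. Finally, $\sum_{i\ne j}\vr_iM_{ij}<\infty$ for each $j$. So by (F1), the norm $F_j=q+\sum_{i\ne j}\vr_iP_{i,\alpha_i}$ satisfies
\begin{equation}\label{eq:rest}
R_{F_j}(x_j,v_j;t)=O(t^2).
\end{equation}

\section{Proof of Theorem \ref{t:intersection}: isometries of the new norm}\label{s:isometries}

The main step concerns a single exponent, all the others being frozen. In the next statement, $p$, $c$, $r$ and $P_\alpha$ are as in Section \ref{s:basics}.

\begin{proposition}\label{p:key}
Suppose $E$ is separable, $(x,v)$ is a crossing for $(p,c)$, and $\vr>0$. Let $F$ be an equivalent norm with $R_F(x,v;t)=O(t^2)$, and put $N_\alpha=F+\vr P_\alpha$. Let $A$ be the set of $\alpha\in(1,2)$ for which $N_\alpha$ has an isometry $T$ with $r(Tx)\ne c$. Then $A$ is countable.
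\end{proposition}

\begin{proof}
Suppose $A$ is uncountable. For each $\alpha\in A$ choose an isometry $T_\alpha$ as in the statement, and let $\tau(\alpha)=(T_\alpha x,T_\alpha v)\in E\times E$. There is $\beta\in A$ such that $\tau(\beta)$ lies in the closure of $\{\tau(\alpha):\alpha\in A,\ \alpha<\beta\}$. For otherwise each element of $A$ would be the minimum of $\tau^{-1}(U)$ for some $U$ in a fixed countable base of $E\times E$, and $A$ would be countable.

Write $\tau(\beta)=(y,w)$, so that $r(y)\ne c$. Pick $\alpha_n\in A$ with $\alpha_n<\beta$ and $\tau(\alpha_n)\to(y,w)$. The norms $N_\alpha$ are uniformly equivalent to $q$, so the operators $T_\alpha^{-1}$ are uniformly bounded. Therefore
\[ x_n:=T_{\alpha_n}^{-1}y\to x,\qquad v_n:=T_{\alpha_n}^{-1}w\to v . \]
Let $\eta$ and $t_n\to0$ be given by Lemma \ref{l:crossing}(2). The isometry $T_{\alpha_n}$ takes $x_n+t_nv_n$ to $y+t_nw$, and $v_n$ to $w$. By (F1), for all large $n$,
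\begin{gather}
J_{N_{\alpha_n}}(y+t_nw,w)\ge\vr\eta,\label{eq:jump}\\
\liminf_{t\downarrow0}t^{-\alpha_n}R_{N_{\alpha_n}}(y+t_nw,w;t)>0 .\label{eq:lower}
\end{gather}

We claim that $t_n=0$ for large $n$. Eventually $y+t_nw\neq0$ and $r(y+t_nw)\ne c$. Then Lemma \ref{l:block}(2) and \eqref{eq:jump} give
\[ J_H(y+t_nw,w)\ge\vr\eta,\quad\text{where }H=F+4\vr(p+q). \]
The norm $H$ does not depend on $n$. By (F2), the null sequence $(t_n)$ takes only finitely many values, which proves the claim.

Fix a large $n$ with $t_n=0$, and put $\alpha=\alpha_n$. Since $T_\beta$ is an isometry for $N_\beta$, Lemma \ref{l:crossing}(1) yields
\[ R_{N_\beta}(y,w;t)=R_{N_\beta}(x,v;t)=O(t^\beta). \]
As $r(y)\ne c$, we can apply Lemma \ref{l:block}(2) at $(y,w)$, first for $\alpha$ and then for $\beta$. With all remainders evaluated at $(y,w;t)$, we get
\[ R_{N_\alpha}\le R_F+4\vr(R_p+R_q)+O(t^2)\le4R_{N_\beta}+O(t^2)=O(t^\beta). \]
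Since $\alpha<\beta$, this contradicts \eqref{eq:lower}.
\end{proof}

We return to the norms \eqref{eq:norm}, and equip $(1,2)^{\N}$ with the product of Lebesgue measures.

\begin{lemma}\label{l:good}
For almost every $\al$, every isometry $T$ of $N_{\al}$ satisfies $r_j(Tx_j)=r_j(x_j)$ for all $j$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of $\al$ for which $N_{\al}$ has an isometry $T$ with $r_j(Tx_j)\ne c_j$. We show that $A_j$ is null.

The set $\mathcal B$ of operators on $E$ of norm at most $C$ is Polish in the SOT, and composition is jointly continuous on it. It contains the isometries of every $N_{\al}$. Now $A_j$ is the projection of the set of triples $(\al,T,S)\in(1,2)^{\N}\times\mathcal B\times\mathcal B$ satisfying
\[ TS=ST=I,\qquad N_{\al}\circ T=N_{\al},\qquad p_j(Tx_j)\ne c_jq(Tx_j). \]
The first two conditions are closed, and the third is open. So $A_j$ is analytic, hence measurable by Lusin's theorem \cite[Theorem 21.10]{Kechris}.

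Fix all coordinates of $\al$ except $\alpha_j$. By \eqref{eq:rest}, Proposition \ref{p:key} applies to $N_{\al}=F_j+\vr_jP_{j,\alpha_j}$, and shows that the corresponding section of $A_j$ is countable. By Fubini's theorem, $A_j$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intersection}]
Take $\tri{\cdot}=N_{\al}$, with $\al$ as in Lemma \ref{l:good}. An isometry of $q$ which preserves all $p\in\mathcal P$ clearly preserves $N_{\al}$.

Conversely, let $T$ be an isometry of $N_{\al}$. Fix $p\in\mathcal P$, put $r=p/q$, and let $D$ be the closure of $\{x_j:p_j=p\}$ in $E\setminus\{0\}$. Each basic ball on which $r$ is not constant meets $D$. So $D\ne\emptyset$, and $r$ is locally constant off $D$.

Consider the continuous function $h=r\circ T-r$ on $E\setminus\{0\}$. Lemma \ref{l:good}, applied to $T$ and to $T^{-1}$, shows that $h$ vanishes on $D$ and on $T^{-1}D$. Thus, if $h(z)\ne0$, then neither $z$ nor $Tz$ lies in $D$, and $h$ is constant near $z$. It follows that, for each $a\ne0$, the set $h^{-1}(a)$ is clopen and misses $D$. By connectedness it is empty. Hence $r\circ T=r$.

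We have shown that $T$ preserves every $r_j$. By \eqref{eq:norm}, $N_{\al}/q$ is a function of $(r_j)_{j}$, so $T$ preserves this ratio as well. Therefore $T$ preserves $q$, and then also every $p\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:intersection} to $\mathcal P=\{p_\mu:\mu\in E^*_+\}$. By Lemma \ref{l:hull}, the lattice isometries of the resulting lattice norm are exactly the elements of $\widehat G$. This proves the first assertion, and the sufficiency of $G=\widehat G$. Conversely, suppose $G=\ISO(E,N)$ for an equivalent lattice norm $N$. By Lemma \ref{l:hull}(2), $\widehat G$ preserves $N$, and so $\widehat G=G$.
\end{proof}

\section{Applications of Theorem \ref{t:main}}\label{s:applications}

We shall twice use the following fact. Suppose $\sigma$ is an injection from a subset of $\{1,\dots,n\}$ into $\{1,\dots,n\}$. Then
\begin{equation}\label{eq:rearr}
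\sum_{l\in\operatorname{dom}\sigma}l\,\sigma(l)>\sum_{l=1}^nl^2-1\quad\Longrightarrow\quad\sigma=\mathrm{id}_{\{1,\dots,n\}} .
\end{equation}
Indeed, extend $\sigma$ to a permutation $\bar\sigma$. All the sums involved are integers, and $\sum l^2-\sum l\bar\sigma(l)=\frac12\sum(l-\bar\sigma(l))^2$.

\begin{lemma}\label{l:approx}
Let $(X,d)$ be a locally compact metric space, $G$ a subgroup of $\ISO(C_0(X))$, and $T\in\widehat G$. Suppose $t_1,\dots,t_n\in X$ are distinct, and $\{\phi_g\}_{g\in G}$ is equicontinuous at each point $\phi_T(t_i)$. Then for any neighborhoods $U_i$ of $\phi_T(t_i)$, there is $g\in G$ with $\phi_g(t_i)\in U_i$ for all $i$.
\end{lemma}

\begin{proof}
Recall that $\phi_g^{-1}=\phi_{g^{-1}}$. Shrink the $U_i$ so that they are disjoint, and no set $\phi_g^{-1}(U_i)$ contains two of the points $t_l$. This is possible by equicontinuity. For each $g\in G$ we then obtain a partial injection $\sigma_g$, by setting $\sigma_g(l)=i$ if $\phi_g(t_l)\in U_i$.

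Choose $f\in C_0(X)$ vanishing off $\bigcup_iU_i$, with $0\le f\le i$ on $U_i$ and $f(\phi_T(t_i))=i$. Let $\mu=\sum_ll\,\delta_{t_l}$. By Lemma \ref{l:hull},
\[ \sup_{g\in G}\sum_{l\in\operatorname{dom}\sigma_g}l\,\sigma_g(l)\ge p_\mu(f)=p_\mu(Tf)\ge\mu(Tf)=\sum_{l=1}^nl^2 . \]
Now apply \eqref{eq:rearr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cases}]
Let $T\in\widehat G$. We show that $T\in G$.

(1) By local compactness, $\{\phi_g\}$ is equicontinuous at every point. Put $\phi=\phi_T$. Lemma \ref{l:approx} provides $g_n\in G$ such that $\phi_n=\phi_{g_n}$ converges to $\phi$ pointwise on a countable dense set. By equicontinuity, $s_n\to s$ implies $\phi_n(s_n)\to\phi(s)$. Conversely, suppose $\phi_n(s_n)\to\phi(s)$. Since also $\phi_n(s)\to\phi(s)$, equicontinuity of $(\phi_n^{-1})$ at $\phi(s)$ gives $s_n\to s$. Both statements also hold along subsequences.

Suppose that $g_nf\not\to Tf$ for some compactly supported $f$. After passing to a subsequence, we find $s_n\in X$ with $|f(\phi_n(s_n))-f(\phi(s_n))|\ge\delta>0$. One of $\phi_n(s_n)$, $\phi(s_n)$ lies in the support of $f$. So, along a further subsequence, one of these two sequences converges. In either case $s_n$ converges to some $s$, and then both sequences tend to $\phi(s)$. This is a contradiction. Hence $g_n\to T$ in the SOT, and $T\in G$.

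(2) Let $(e_i)$ be the normalized basis, with biorthogonal functionals $(e_i^*)$. Lattice isometries permute the $e_i$, as these are the positive normalized atoms. Write $Te_i=e_{\pi(i)}$. Given $n$, let $x=\sum_{i\le n}ie_i$ and $\mu=\sum_{i\le n}ie^*_{\pi(i)}$. Then $p_\mu(x)=p_\mu(Tx)\ge\sum_{i\le n}i^2$. By \eqref{eq:rearr}, some $g_n\in G$ agrees with $T$ on $e_1,\dots,e_n$. Thus $g_n\to T$, and $T\in G$.

(3) By separability, there is a strictly positive functional on $E$, and a positive vector on which no nonzero positive functional vanishes. Averaging with respect to the Haar measure of $G$, we obtain $G$-invariant $\mu\in E^*_+$ and $e\in E_+$ with the same properties. The principal ideal generated by $e$ is dense in $E$. By Kakutani's theorem we identify it with a space $C(\Omega)$, so that $e=\mathbf 1$ and $\mu$ is a finite Radon measure on $\Omega$.

For $\nu\in E_+^*$ we have $\nu(T^{\pm1}e)\le p_\nu(T^{\pm1}e)=p_\nu(e)=\nu(e)$. Hence $T^{\pm1}e\le e$, that is, $Te=e$. Also, $T$ preserves $p_\mu=\mu(|\cdot|)$. So $T$ acts on $C(\Omega)$ by composition with a $\mu$-preserving homeomorphism, and so does each element of $G$.

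Let $f\in C(\Omega)_+$. The functional $\nu(x)=\int x\cdot Tf\,d\mu$ is dominated by a multiple of $\mu(|x|)$, so it extends to an element of $E_+^*$. We have $p_\nu(f)=p_\nu(Tf)\ge\int f^2d\mu$. By compactness, some $g\in G$ satisfies $\int gf\cdot Tf\,d\mu\ge\int f^2d\mu$. Then $\int(gf-Tf)^2d\mu=0$, and so $gf=Tf$. It follows that $g$ and $T$ agree on $h\circ f$ for every $h\in C(\R)$.

Given $x_1,\dots,x_n\in C(\Omega)$ and $\delta>0$, we can choose $f$ and $h_1,\dots,h_n$ with $\mu(|x_i-h_i\circ f|)\le\delta$ for all $i$. Indeed, take disjoint nonempty compact sets $\Omega_1,\dots,\Omega_m$ of almost full total measure, on each of which every $x_i$ is almost constant. Let $f=l$ on $\Omega_l$, and choose $h_i$ bounded by $\|x_i\|_\infty$, with $h_i(l)\in x_i(\Omega_l)$. Consequently, the closed sets
\[ \{g\in G:\mu(|gx-Tx|)\le2\delta\}\qquad(x\in C(\Omega),\ \delta>0) \]
have the finite intersection property. An element of their intersection agrees with $T$ on $C(\Omega)$, hence on $E$.
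\end{proof}

By part (2) and Theorem \ref{t:main}, every closed subgroup of $S_\infty$, acting by permuting coordinates, is the group of lattice isometries of a lattice renorming of $c_0$, and likewise of $\ell_p$ $(1\le p<\infty)$.

For Theorem \ref{t:polish} we use the Urysohn sphere $(\U,d)$. Recall that a $[0,1]$-valued function $\xi$ on a metric space is a \emph{Kat\v etov function} if
\[ |\xi(a)-\xi(b)|\le d(a,b)\le\xi(a)+\xi(b)\quad\text{for all }a,b. \]
The space $\U$ is complete, separable and of diameter $1$, and every Kat\v etov function on a finite subset of $\U$ is the restriction of some $d_a=d(a,\cdot)$ with $a\in\U$. We need two known results. By Uspenskij's theorem (\cite{Us90}; see \cite{Us08} for diameter $1$), every Polish group is topologically isomorphic to a closed subgroup of the isometry group of $\U$, with the topology of pointwise convergence. By Keller's theorem \cite{Ke}, every infinite-dimensional compact convex subset of $\ell_2$ is homeomorphic to $[0,1]^{\N}$.

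\begin{proof}[Proof of Theorem \ref{t:polish}]
Let $K$ be the standard compactification of $\U$ by Kat\v etov functions, that is, the set of all such functions on $\U$ with the pointwise topology. It is compact and convex, and $\{d_a:a\in\U\}$ is dense in it. For a dense sequence $(a_n)$ in $\U$, the map $\xi\mapsto(2^{-n}\xi(a_n))_n$ embeds $K$ affinely into $\ell_2$. We give $K$ the induced metric, which is dominated by the $\sup$ metric. As $K$ contains all $1$-Lipschitz functions $\U\to[\frac12,1]$, it is infinite-dimensional. So $K$ is homeomorphic to $[0,1]^{\N}$.

Let $G$ be a closed group of isometries of $\U$. Define $\rho:G\to\ISO(C(K))$ by $[\rho(\gamma)f](\xi)=f(\xi\circ\gamma)$. The functions $f_a(\xi)=\xi(a)$ generate $C(K)$ as a unital Banach algebra, and satisfy $\rho(\gamma)f_a=f_{\gamma a}$ and $\|f_a-f_b\|=d(a,b)$. Hence $\rho$ is a topological isomorphism onto its image. By Theorem \ref{t:main}, it remains to show that each $T\in\widehat{\rho(G)}$ belongs to $\rho(G)$.

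The Kat\v etov inequalities give
\begin{equation}\label{eq:katetov}
\sup_{b\in\U}|\xi(b)-d_a(b)|\le\xi(a)\qquad(\xi\in K,\ a\in\U).
\end{equation}
The left side is unchanged if both functions are composed with an isometry, and the right side tends to $0$ as $\xi\to d_a$. Thus the maps $\xi\mapsto\xi\circ\gamma$ are equicontinuous at each $d_a$.

Fix $a\in\U$, and let $\xi=\phi_T^{-1}(d_a)$. By Lemma \ref{l:approx}, there are $\gamma_m\in G$ with $\xi\circ\gamma_m\to d_a$. In particular, $\xi(\gamma_ma)\to0$. Since $d(\gamma_ma,\gamma_la)\le\xi(\gamma_ma)+\xi(\gamma_la)$, the sequence $(\gamma_ma)$ converges to some $b\in\U$. Then $\xi(b)=0$, and $\xi=d_b$ by \eqref{eq:katetov}. The same argument applies to $T^{-1}$. So there is a bijection $\theta$ of $\U$ with $\phi_T(d_a)=d_{\theta a}$ for all $a$.

Note that $d_a\circ\gamma=d_{\gamma^{-1}a}$. Applying Lemma \ref{l:approx} to finitely many points $d_a$ at a time, we see that $\theta$ is a pointwise limit of elements of $G$. Thus $\theta$ is a surjective isometry, and $\theta\in G$. The maps $\phi_T$ and $\xi\mapsto\xi\circ\theta^{-1}$ agree on a dense subset of $K$. Hence $T=\rho(\theta^{-1})$.
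\end{proof}

\section{Bounded groups of isomorphisms, and two examples}\label{s:bounded}

A bounded group $G$ of isomorphisms acts isometrically for the equivalent norm $\|x\|_G=\sup_{g\in G}\|gx\|$. This is a lattice norm if $G$ consists of lattice automorphisms. The definition of $\widehat G$ does not depend on the choice of an equivalent norm, so our criterion extends to this setting. It also has a Banach space counterpart, which closes the gap between the necessary and the sufficient conditions of \cite{FR}.

\begin{corollary}\label{c:bounded}
\begin{enumerate}
\item A bounded group $G$ of lattice automorphisms of a separable Banach lattice is the group of lattice isometries of an equivalent lattice norm if and only if $G=\widehat G$.
\item A bounded group $G$ of isomorphisms of a separable Banach space is the isometry group of an equivalent norm if and only if it contains every isomorphism which maps the closed absolutely convex hull of each $G$-orbit onto itself.
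\end{enumerate}
In both cases the norm can be taken arbitrarily close to $\|\cdot\|_G$.
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{t:main} to $\|\cdot\|_G$. For (2), let $\mathcal P$ be the family of all continuous $G$-invariant seminorms. It contains $x\mapsto\sup_{g}|\nu(gx)|$ for each $\nu\in E^*$. As in Lemma \ref{l:hull}, the Hahn--Banach theorem shows that an isomorphism preserves the hulls in question if and only if it preserves every member of $\mathcal P$. Such isomorphisms preserve every equivalent $G$-invariant norm, which gives necessity. For sufficiency, apply Theorem \ref{t:intersection} to $\|\cdot\|_G$ and $\mathcal P$.
\end{proof}

\begin{example}\label{e:equi}
\emph{Equicontinuity cannot be omitted from Theorem \ref{t:cases}(1), or from \cite[Theorem 1.2]{OT}.}
Let $X=\T\times\Delta$, where $\T$ is the circle and $\Delta$ the Cantor set. Let $G$ be induced by all homeomorphisms of $X$ of the form $(s,l)\mapsto(\theta_l(s),l)$, with each $\theta_l$ preserving orientation. Then $G$ is closed in $\ISO(C(X))$, and its orbits $\T\times\{l\}$ are nowhere dense. We claim that, for every finite positive measure $\mu$ on $X$,
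\[ p_\mu(f)=\int m_f(l)\,d\mu(s,l),\quad\text{where }m_f(l)=\max_{s\in\T}|f(s,l)|. \]
The inequality ``$\le$'' is clear. For the converse, fix $\delta>0$. Partition $\Delta$ into clopen sets $\Delta_i$, and find open arcs $I_i$, so that $|f(s,l)|\ge m_f(l)-\delta$ on $I_i\times\Delta_i$. Choose a short open arc $I$ with $\mu(I\times\Delta)<\delta$. For $l\in\Delta_i$, let $\theta_l$ be a fixed orientation preserving homeomorphism taking $\T\setminus I$ into $I_i$. The resulting $g\in G$ satisfies $\mu(g|f|)\ge\int m_f\,d\mu-\delta(\|\mu\|+\|f\|)$, which proves the claim.

It follows that the reflection $(s,l)\mapsto(\bar s,l)$ induces an element of $\widehat G\setminus G$. So $G$ is not the group of lattice isometries of any equivalent lattice norm.
\end{example}

\begin{example}\label{e:nonsep}
\emph{Separability cannot be omitted from Theorem \ref{t:main}.}
Let $K=\{0,1\}^{\omega_1}$ and $X=K\setminus\{0\}$. For $\xi<\omega_1$, let $X_\xi$ be the open set of all $t\in X$ with $t_\zeta=1$ for some $\zeta<\xi$. Let $G\subset\ISO(C_0(X))$ be induced by the homeomorphisms which map every $X_\xi$ onto itself. The seminorms $\sup_{X\setminus X_\xi}|f|$ are $G$-invariant, so $\widehat G=G$ by Lemma \ref{l:hull}. We show that, nevertheless, every equivalent $G$-invariant lattice norm $N$ has a lattice isometry outside $G$.

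Write $N(f)=\sup_{\mu\in S}\int|f|\,d\mu$, where $S$ is the positive part of the dual ball of $N$. Each compact subset of $X$ lies in some $X_\xi$, and hence each $\mu\in S$ is carried by some $X_\xi$. Call $h:K\to\mathbb Q_+$ \emph{simple} if it depends on finitely many coordinates, and put $\Lambda(h)=\sup_{\mu\in S}\int_Xh\,d\mu$.

For each $\zeta<\omega_1$, only countably many simple functions depend solely on coordinates below $\zeta$. Their suprema $\Lambda(h)$ are approached by countably many measures, all carried by one $X_{\zeta'}$ with $\zeta'>\zeta$. Iterate this $\omega$ times, and let $\xi<\omega_1$ be the limit ordinal obtained. Then, for each simple $h$ depending only on coordinates below $\xi$, the value $\Lambda(h)$ can be computed using only the measures in $S$ carried by $X_\xi$.

Write $K=\{0,1\}^\xi\times Y$, where $Y=\{0,1\}^{\omega_1\setminus\xi}$. For simple $f$ with $f(0)=0$, put $Mf(a,y)=\max_{y'\in Y}f(a,y')$. We claim that
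\begin{equation}\label{eq:nonsep}
N(f)=\Lambda(Mf).
\end{equation}
Since $f\le Mf$, we have ``$\le$''. For the converse, fix $\delta>0$ and $\mu\in S$ carried by $X_\xi$. Choose disjoint clopen sets $A_1,\dots,A_m\subset\{0,1\}^\xi\setminus\{0\}$ so that $\mu\big(X\setminus\bigcup_i(A_i\times Y)\big)<\delta$, and $f(a,y)=f_i(y)$ does not depend on $a\in A_i$. Let $V_i\subset Y$ be the clopen set where $f_i$ attains its maximum. Choose a nonempty proper clopen set $W_i\subset Y$ with $\mu(A_i\times W_i)<\delta/m$. All nonempty clopen subsets of $Y$ are homeomorphic, so some homeomorphism $\theta_i$ of $Y$ takes $Y\setminus W_i$ into $V_i$.

Let $\phi$ equal $\mathrm{id}\times\theta_i$ on $A_i\times Y$, and the identity elsewhere. It changes no coordinate below $\xi$, and moves only points of $X_\xi$. Hence it preserves every $X_\zeta$, and
\[ N(f)=N(f\circ\phi)\ge\int f\circ\phi\,d\mu\ge\int Mf\,d\mu-2\delta\|f\|_\infty . \]
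By the choice of $\xi$, this proves \eqref{eq:nonsep}.

Interchanging the coordinates $\xi$ and $\xi+1$ does not change $Mf$. By \eqref{eq:nonsep} and density, this interchange induces a lattice isometry of $N$. It does not preserve $X_{\xi+1}$, so the isometry is not in $G$.
\end{example}

\section{Questions for further research}

\begin{question}
Does every Banach lattice, separable or not, have an equivalent lattice norm whose only lattice isometry is the identity? This would be the lattice analogue of \cite{Jar}. The separable case is covered by Theorem \ref{t:cases}(3), and Example \ref{e:nonsep} uses a very large group.
\end{question}

\begin{question}
Our norms have corners by design. If $E$ has an equivalent $G$-invariant G\^ateaux smooth lattice norm, can the norm in Theorem \ref{t:main} be taken G\^ateaux smooth?
\end{question}

\end{document}
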